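\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}[section]
\newtheorem{lem}[coro]{Lemma}
\newtheorem{prop}[coro]{Proposition}
\newtheorem{rem}[coro]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\uM}{\underline{M}}
\newcommand{\Bort}{(\mathsf{B}^{\mathsf{ort}}_{\gamma,\vec p})}
\newcommand{\Bgen}{(\mathsf{B}^{\mathsf{gen}}_{\gamma,\vec p})}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\title{Optimal balance conditions excluding Lavrentiev's gap\\ for anisotropic functionals}
\author{Claude}
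\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider scalar functionals controlled by an orthotropic convex function that grows at least like $\sum_j|\xi_j|^{p_j}$. We find the optimal range of slopes on which a balance condition must be imposed to exclude the Lavrentiev gap. The range differs from one direction to another and depends on all the exponents. Anisotropic counterexamples show that its exponents cannot be improved, for any $p_1,\dots,p_n$ and any $n\ge2$. We also give a fully anisotropic version, and we determine exactly when the gap can occur for two classes of anisotropic double phase functionals.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\rn$, $n\ge2$, be a bounded Lipschitz domain. We consider the functional
\[
\cF[u]:=\int_\Omega F(x,u,\nabla u)\,dx,
\]
whose integrand is measurable in the first variable and continuous in the other two. Its growth is prescribed by a weak $N$-function $M$ (see Section~\ref{sec:prelim}): for some $c_0\in(0,1)$,
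\begin{equation}\label{sandwich}
c_0M(x,c_0\xi)\le F(x,z,\xi)\le c_0^{-1}\big(M(x,\xi)+1\big).
\end{equation}
The natural competitors for a boundary datum $u_0$ form the class $u_0+V^1_0L_M(\Omega)$. Lavrentiev's phenomenon, or gap, is the strict inequality
\[
\inf_{u_0+V^1_0L_M(\Omega)}\cF<\inf_{u_0+C_c^\infty(\Omega)}\cF .
\]
It goes back to \cite{Lav}, and it can be caused by the dependence of $M$ on $x$ alone \cite{Zh,ELM,BDS}.

The usual remedy is a \emph{balance condition}. It compares the functions
\[
M_B^+(\xi):=\operatorname*{ess\,sup}_{x\in B\cap\Omega}M(x,\xi),\qquad M_B^-(\xi):=\operatorname*{ess\,inf}_{x\in B\cap\Omega}M(x,\xi)
\]
on balls $B$ of radius $r$, for gradients below a threshold depending on $r$. The lower the threshold, the weaker the hypothesis. Building on \cite{BC,BGS,Ha}, Borowski, Chlebicka and Miasojedow \cite[Theorem~1]{BCM} treated \emph{orthotropic} functions $M(x,\xi)=\sum_iM_i(x,|\xi_i|)$. They showed that it suffices to balance each $M_i(x,t)$ for $t\lesssim r^{-1}$, or for $t\lesssim r^{\gamma-1}$ if the competitors are $\gamma$-H\"older continuous. In \cite{BBCLM}, which also allows a far more general dependence on $u$, the balance is needed only where, in addition, $(M_i)^-_B(t)\lesssim r^{-n}$.

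For isotropic growth of order at least $p>n$, H\"ast\"o and Ok \cite{HO} recently lowered the threshold to $r^{\gamma_*-1}$ with $\gamma_*=\frac{p-n}{p-1}$. This matches the fractal examples of Balci, Diening and Surnachev \cite{BDS}. As far as we know, the optimal thresholds have remained unknown in the anisotropic case, and the lack of anisotropic counterexamples is pointed out in \cite{BCM}.

We determine these thresholds under the lower bound
\begin{equation}\label{lower}
M(x,\xi)\ge c_0\sum_{j=1}^n|\xi_j|^{p_j}-c_0^{-1},\qquad \vec p=(p_1,\dots,p_n)\in[1,\infty)^n .
\end{equation}
For $\vec p=(1,\dots,1)$ this is no restriction. To the $i$-th direction we attach an effective dimension and an exponent,
\begin{equation}\label{gammai}
n_i:=\sum_{j=1}^n\min\Big\{1,\frac{p_i}{p_j}\Big\}\in(1,n],\qquad
\gamma_i:=\frac{(p_i-n_i)_+}{(p_i-n_i)_++n-1}\in[0,1).
\end{equation}

\begin{description}
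\item[Orthotropic condition $\Bort$.] The function $M$ is orthotropic and satisfies \eqref{lower}. There is $\beta\in(0,1]$ such that, for every $i$ and every ball $B$ of radius $r\le1$ meeting $\Omega$,
\begin{equation}\label{balance}
(M_i)_B^+(\beta t)\le (M_i)_B^-(t)+1
\end{equation}
whenever $0\le t\le r^{\max\{\gamma,\gamma_i\}-1}$ and $(M_i)_B^-(t)\le r^{1-n}t$.
\end{description}

The orthotropic condition of \cite{BCM} implies $\Bort$ with $\vec p=(1,\dots,1)$. If all $p_j$ equal $p>n$, then $\gamma_i$ is the exponent of \cite{HO}. In general, faster growth in the other directions lowers $n_i$, so $\gamma_i$ can be positive even when $p_i<n$.

\medskip\noindent{\bf Main models.} The main example in \cite{BCM} is
\begin{equation}\label{H}
H(x,\xi)=\sum_{i=1}^n\big(|\xi_i|^{p_i}+a_i(x)|\xi_i|^{q_i}\big),\qquad 1\le p_i\le q_i .
\end{equation}
Following \cite{BCDM}, for $\alpha>0$ and a measurable weight $a\ge0$ we write $a\in\cZ^\alpha$ if $a(x)\le C(a(y)+|x-y|^\alpha)$ for all $x,y\in\Omega$. For $\alpha\le1$ these are the weights comparable to $C^{0,\alpha}$ functions. For $a_i\in\cZ^{\alpha_i}$ the known ranges without a gap are $q_i\le p_i+\alpha_i$ \cite{BCM,BCDM} and $q_i\le p_i+\alpha_i\max\{1,p_i/n\}$ \cite{BBCLM}. We obtain
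\begin{equation}\label{range}
q_i\le p_i+\alpha_i\Big(1+\frac{(p_i-n_i)_+}{n-1}\Big),\qquad i=1,\dots,n .
\end{equation}
For instance, let $n=2$ and $\vec p=(\frac32,6)$. The range $q_1\le\frac32+\alpha_1$, $q_2\le6+3\alpha_2$ becomes $q_1\le\frac32+\frac54\alpha_1$, $q_2\le6+5\alpha_2$, and both new bounds are exact.

\medskip\noindent{\bf Absence of Lavrentiev's phenomenon.} Put $X_0:=V_0^1L_M(\Omega)$ and $X_\gamma:=X_0\cap C^{0,\gamma}(\Omega)$ for $\gamma\in(0,1]$.

\begin{theo}[Absence of the gap]\label{theo:lav}
Let $\gamma\in[0,1]$, let $M\in\Delta_2$ be a weak $N$-function satisfying $\Bort$, and let $F$ satisfy \eqref{sandwich}. Then for every $u_0\in V^1L_M(\Omega)$,
\begin{equation}\label{nogap}
\inf_{u_0+X_\gamma}\cF=\inf_{u_0+C_c^\infty(\Omega)}\cF .
\end{equation}
\end{theo}

None of the exponents $\max\{\gamma,\gamma_i\}$ can be increased, even if \eqref{balance} holds for all $t$ in the remaining directions.

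\begin{theo}[Optimality]\label{theo:opt}
Let $\vec p\in[1,\infty)^n$, $\gamma\in[0,1)$, $1\le i\le n$, and $\max\{\gamma,\gamma_i\}<\widehat\gamma<1$. There are a cube $\Omega$, a Lipschitz function $u_0$, and a continuous orthotropic weak $N$-function $M\in\Delta_2$ satisfying \eqref{lower} with the following properties. The functions $M_j$, $j\ne i$, do not depend on $x$; the function $M_i$ satisfies \eqref{balance} for all $t\le r^{\widehat\gamma-1}$; and \eqref{nogap} fails for $F=M$.
\end{theo}

In the next two statements, ``no gap'' means that \eqref{nogap} holds with $\gamma=0$ for all $u_0\in V^1L_H(\Omega)$ and all $F$ satisfying \eqref{sandwich} with $M=H$. Every counterexample has $F=H$, a cube as domain and a Lipschitz datum. For $\alpha\le1$, a counterexample weight in $\cZ^\alpha$ can be taken in $C^{0,\alpha}$. We set
\[
\tau(\vec p):=\frac1{n-1}\Big(1-\sum_{j=1}^n\frac1{p_j}\Big)_+ .
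\]

\begin{coro}\label{coro:model}
Let $H$ be given by \eqref{H}, and let $\sigma_j=\tau(\vec p)+1/p_j$.
\begin{enumerate}
\item[(i)] If $a_i\in\cZ^{\alpha_i}$ and \eqref{range} holds, there is no gap.
\item[(ii)] If $q_i>p_i(1+\alpha_i\max_j\sigma_j)$ for some $i$, the gap occurs for suitable weights $a_j\in\cZ^{\alpha_j}$. This bound coincides with the one in \eqref{range} whenever $p_i=\min_jp_j$. It does so for both $i$ if $n=2$ and $1/p_1+1/p_2\le1$.
\item[(iii)] Let $\kappa_i>0$. Consider convex domains and weights that are regular in the scaling of the functional,
\[
a_i(x)\le C\Big(a_i(y)+\sum_j|x_j-y_j|^{\kappa_i/\sigma_j}\Big).
\]
There is no gap for all such domains and weights if and only if $q_i\le p_i(1+\kappa_i)$ for every $i$.
\end{enumerate}
\end{coro}

Theorem~\ref{theo:opt} concerns the class defined by the lower bound \eqref{lower}. If the growth is also fixed from above, as in \eqref{H}, a further mechanism can remove the gap, and the threshold is no longer linear in $\alpha$. We find it for one weight and two lower exponents. In the plane this covers every function \eqref{H} with one weight.

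\begin{theo}[Exact range for two exponents]\label{theo:two}
Let $1\le p_1\le q$, $p_2\ge1$, $\alpha>0$, and
\[
H(x,\xi)=|\xi_1|^{p_1}+a(x)|\xi_1|^q+\sum_{j=2}^n|\xi_j|^{p_2}.
\]
There is no gap for all $\Omega$ and all $a\in\cZ^\alpha$ if and only if either $q\le p_1+\alpha$, or $q>p_1+\alpha$ and
\begin{equation}\label{two}
q\le p_1+\alpha\max\Big\{\frac{p_1-1}{n-1},\ \ 1+\frac{p_1-1}{n-1}-\frac{p_1}{p_2},\ \ \frac{p_1-1}{p_2}\cdot\frac{q-\alpha}{q-\alpha-1}\Big\}.
\end{equation}
\end{theo}

For example, for $|\xi_1|^2+a(x)|\xi_1|^q+|\xi_2|$ with Lipschitz $a$ the exact range is $q\le(5+\sqrt5)/2$. For arbitrary fixed exponents in \eqref{H} and weights in $\cZ^{\alpha_i}$, we do not determine the exact threshold between the bounds of Corollary~\ref{coro:model}~(i) and~(ii).

\medskip\noindent{\bf Density results.} Theorem~\ref{theo:lav} rests on the following approximation result, which needs no doubling condition.

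\begin{theo}[Density of smooth functions]\label{theo:approx}
Let $\gamma\in[0,1]$ and let $M$ be a weak $N$-function satisfying $\Bort$. For every $\vp\in X_\gamma$ there are $\vp_k\in C_c^\infty(\Omega)$ such that $\vp_k\to\vp$ in $W^{1,1}(\Omega)$ and $\nabla\vp_k\to\nabla\vp$ modularly in $L_M$.
\end{theo}

An isotropic function $M(x,\xi)=M_0(x,|\xi|)$ defines the same space and the same modular convergence as $\sum_iM_0(x,|\xi_i|)$. Hence Theorems~\ref{theo:lav} and~\ref{theo:approx} also cover the isotropic case of \cite{BCM}.

\medskip\noindent{\bf Methods of the proofs.} We flatten a function by deleting a small set from its range. This device is used by H\"ast\"o and Ok \cite{HO}, who credit Giacomini and Trebeschi \cite{GT}. In \cite{HO} it produces H\"older continuous approximations. Such approximations give a single threshold for all directions, and finite energy does not imply continuity in our setting.

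We therefore first sample local averages on a lattice. We delete only the values crossed by those \emph{edges} that are too steep for their own direction, and then interpolate. The key estimate, Lemma~\ref{lem:jump}, shows that a steep edge forces a large energy in a slab spanned by the directions of faster growth.

The passage from density to the absence of the gap is that of \cite{BCM}. The counterexamples are anisotropic relatives of the Cantor set constructions of \cite{BDS}. In place of Zhikov's solenoidal test field we use a random family of curves.

\medskip\noindent{\bf Organization.} Section~\ref{sec:prelim} contains the definitions and two auxiliary lemmas. Theorems~\ref{theo:lav}, \ref{theo:opt} and~\ref{theo:approx} are proved in Section~\ref{sec:proofs}. Section~\ref{sec:gen} treats fully anisotropic functions, and Section~\ref{sec:two} contains the proof of Theorem~\ref{theo:two}. The computations giving Corollary~\ref{coro:model} are in the Appendix.

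\section{Preliminaries}\label{sec:prelim}

\noindent{\bf Notation.} We write $p'$ for the conjugate exponent, $\fint$ for an average and $[\,\cdot\,]_{0,\gamma}$ for the H\"older seminorm. The positive constants $c,C$ never depend on the scale of approximation.

\medskip\noindent{\bf Convex functions.} A \emph{weak $N$-function} is a function $M:\Omega\times\rn\to[0,\infty)$ that is measurable in $x$, convex and even in $\xi$, and satisfies $M(x,0)=0$ and $m_1(|\xi|)\le M(x,\xi)\le m_2(|\xi|)$. Here $m_1,m_2$ are finite convex functions and $m_1(t)>0$ for $t>0$. By convexity,
\begin{equation}\label{lin}
M(x,\xi)\ge m_1(1)(|\xi|-1)\quad\text{for all }\xi,\qquad M(x,\xi)\le m_2(1)|\xi|\quad\text{for }|\xi|\le1 .
\end{equation}
In the orthotropic case $M_i(x,t)=M(x,te_i)$. We write $M\in\Delta_2$ if $M(x,2\xi)\le CM(x,\xi)+h(x)$ for some $h\in L^1(\Omega)$.

\medskip\noindent{\bf Function spaces.} The space $L_M$ consists of the fields $\xi$ with $M(\cdot,\xi/\lambda)\in L^1(\Omega)$ for some $\lambda>0$. We say that $\xi_k\to\xi$ \emph{modularly} if $\int_\Omega M(x,(\xi_k-\xi)/\lambda)\,dx\to0$ for some $\lambda>0$. The spaces $V^1L_M(\Omega)$ and $V_0^1L_M(\Omega)$ consist of the functions in $W^{1,1}(\Omega)$ and $W_0^{1,1}(\Omega)$, respectively, with gradient in $L_M$. Functions in $X_\gamma$ and their energy densities are extended by zero to $\rn$. This does not change the H\"older seminorm of the function.

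The first lemma is a form of the classical anisotropic Morrey inequality; see \cite{BIN}.

\begin{lem}\label{lem:morrey}
Let $\Pi\subset\R^d$ be a coordinate box with sides $\ell_1,\dots,\ell_d$, and let $s=\sum_{j\le d}1/p_j<1$. If $f$ is Lipschitz on $\Pi$ and $N\ge0$, then
\[
\osc_\Pi f\le C\sum_{j=1}^d\ell_j\Big(N+\Big(\fint_\Pi(|\partial_jf|-N)_+^{p_j}\,dx\Big)^{1/p_j}\Big),\qquad C=C(p_1,\dots,p_d).
\]
The same holds if $f\in W^{1,1}(\R^d)$ and $\partial_jf\in L^{p_j}$ for all $j$, and such an $f$ is continuous.
\end{lem}

\begin{proof}
Fix $x\in\Pi$. Let $\Pi_k$ be the image of $\Pi$ under the contraction towards $x$ with ratio $2^{-k/p_j}$ in the $j$-th direction, so that $|\Pi_k|=2^{-ks}|\Pi|$. By the Poincar\'e and H\"older inequalities,
\[
\Big|\fint_{\Pi_{k+1}}f-\fint_{\Pi_k}f\Big|\le C\sum_j2^{-k/p_j}\ell_j\fint_{\Pi_k}|\partial_jf|\le C\sum_j2^{-k(1-s)/p_j}\ell_j\Big(\fint_\Pi|\partial_jf|^{p_j}\Big)^{1/p_j}.
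\]
Summing over $k$ gives the case $N=0$, and Minkowski's inequality gives the general case. The last assertion follows by mollification.
\end{proof}

We shall combine the lemma with the following implication:
\begin{equation}\label{absorb}
X\ge1,\quad X\le\tfrac12+C\textstyle\sum_jY^{1/p_j}\qquad\Longrightarrow\qquad X\le C'Y .
\end{equation}
Indeed, $Y^{1/p_j}\ge cX$ for some $j$, and $X^{p_j}\ge X$.

For $A\ge1$, we call $u\in X_\gamma$ \emph{$A$-normalized} if $0\le u\le1/A$, $M(\cdot,A\nabla u)\in L^1(\Omega)$ and, when $\gamma>0$, $[u]_{0,\gamma}\le1/A$. Then $|u(x)-u(y)|\le|x-y|^\gamma/A$ in all cases.

\begin{lem}\label{lem:red}
Let $M$ be a weak $N$-function, $A\ge1$ and $b\in(0,1]$. Suppose that every $A$-normalized $u$ is the $L^1$-limit of Lipschitz functions $v_k$, compactly supported in $\Omega$, for which $\{M(\cdot,b\nabla v_k)\}_k$ is uniformly integrable. Then the conclusion of Theorem~\ref{theo:approx} holds.
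\end{lem}

\begin{proof}
By \eqref{lin} the gradients $\nabla v_k$ are uniformly integrable, so they converge weakly in $L^1$ to $\nabla u$. By Mazur's lemma and the convexity of $M$, we may assume that they converge strongly.

Multiplying $\vp\in X_\gamma$ by a small constant, we may assume that $M(\cdot,A\nabla\vp)\in L^1$ and, if $\gamma>0$, that $[\vp]_{0,\gamma}\le1/A$. Fix $\ve>0$ and put $\Psi(\xi)=\int_\Omega\big(|\xi|+M(x,b\xi/3)\big)\,dx$. Write
\[
\vp=u^0\pm u^1\pm\dots\pm u^{l_0},
\]
where $u^0$ is the difference between $\vp$ and its truncation at a high level, and each $u^l$ with $l\ge1$ has the form $\min\{(\vp^\pm-j/A)_+,1/A\}$. We choose the level so that $\Psi(\nabla u^0)<\ve$. Each $u^l$ with $l\ge1$ is $A$-normalized. The partial sums $\vp^l=u^0\pm\dots\pm u^l$ satisfy $\nabla\vp^l\in\{0,\nabla\vp\}$ almost everywhere.

We construct compactly supported Lipschitz functions $\psi^l$ with $\Psi(\nabla\psi^l-\nabla\vp^l)<\ve$, starting from $\psi^0=0$. Let $(v_k)$ be the sequence for $u^l$, and set $\xi_k=\nabla(\psi^{l-1}\pm v_k-\vp^l)$. Then $\xi_k\to\nabla(\psi^{l-1}-\vp^{l-1})$ in $L^1$, and
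\[
3M(x,b\xi_k/3)\le M(x,b\nabla\psi^{l-1})+M(x,b\nabla v_k)+M(x,\nabla\vp).
\]
By Vitali's theorem we can take $\psi^l=\psi^{l-1}\pm v_k$ with $k$ large. By dominated convergence, a sufficiently fine mollification $\psi\in C_c^\infty(\Omega)$ of $\psi^{l_0}$ still satisfies $\Psi(\nabla\psi-\nabla\vp)<\ve$. Since $b$ does not depend on $\ve$, Poincar\'e's inequality completes the proof.
\end{proof}

\section{Main proofs}\label{sec:proofs}

\subsection{Proof of the density result}\label{ssec:dens}

Let $E$ be a convex body symmetric about the origin. Assume that $E$ is a small ball or cube, or else that $\Omega$ is convex. Then there is $L=L(\Omega)\ge1$ such that for every $x\in(\rn\setminus\Omega)+2E$ some $y\in x+LE$ satisfies $(y+E)\cap\Omega=\emptyset$. This follows from the exterior cone property in the first case and from a separating hyperplane in the second. For a normalized $u$ we put
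\begin{equation}\label{w}
u_E(y):=\fint_{y+E}u\,dx,\qquad w(x):=\min_{y\in x+LE}u_E(y).
\end{equation}
Note that $u_E\in C^1(\rn)$ and $\nabla u_E(y)=\fint_{y+E}\nabla u\,dx$.

\begin{lem}\label{lem:w}
The function $w$ is Lipschitz, $0\le w\le1$, and $w=0$ on $(\rn\setminus\Omega)+2E$. Moreover, $\|w-u\|_{L^1}\le C\diam E\,\|\nabla u\|_{L^1}$ and
\begin{equation}\label{wdiff}
|w(x+h)-w(x)|\le\max_{y\in x+LE}|u_E(y+h)-u_E(y)| .
\end{equation}
For almost every $x$ there is $y\in x+LE$ with $\nabla w(x)=\nabla u_E(y)$.
\end{lem}

\begin{proof}
The bounds on $w$, its vanishing and \eqref{wdiff} follow from the definition, and \eqref{wdiff} shows that $w$ is Lipschitz. The $L^1$ estimate follows from $|w-u_E|(x)\le C\diam E\fint_{x+(L+1)E}|\nabla u|$ and the standard estimate for $u_E-u$. If the minimum in \eqref{w} is attained at $y$, then the nonnegative function $u_E(\cdot+y-x)-w$ vanishes at $x$. This gives the last claim.
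\end{proof}

For a compact set $S\subset[0,\infty)$ we define the flattening map
\[
\eta_S(t):=|[0,t]\setminus S|,\qquad t\ge0 .
\]
It is $1$-Lipschitz and constant on every interval contained in $S$. It satisfies $\eta_S(0)=0$ and $0\le t-\eta_S(t)\le|S|$.

For a function $W$ on the lattice $r\mathbb{Z}^n$, $0<r<1$, let
\[
D_jW(z):=\frac{W(z+re_j)-W(z)}r,\qquad \cE(W):=r^n\sum_{z}\sum_{j=1}^n\big(|D_jW(z)|-N\big)_+^{p_j},\qquad N:=\log\frac1r .
\]
We shall use multilinear interpolation. On each lattice cube, the $j$-th derivative of the interpolant of $W$ is a convex combination of the values of $D_jW$ on the edges of that cube parallel to $e_j$.

\begin{lem}\label{lem:jump}
Suppose $\gamma_i>0$. There are $C,r_0>0$, depending only on $\vec p$, such that for $r<r_0$ and all $W$ and $z$,
\[
\omega:=r|D_iW(z)|\ge r^{\gamma_i}\qquad\Longrightarrow\qquad\omega\le C\,\cE(W).
\]
\end{lem}

\begin{proof}
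We may take $z=0$. Let $J=\{j:p_j>p_i\}$ and $\tau=(1-n_i/p_i)/(n-1)>0$. Then $\gamma_i=\tau/(\tau+1/p_i)$ and $\sum_{j\in J}1/p_j<n_i/p_i<1$. Define $\lambda>1$ by $r=\lambda^{-\tau-1/p_i}$, and put
\[
\omega_0=r^{\gamma_i}=\lambda^{-\tau},\qquad k_j=\lceil\lambda^{1/p_i-1/p_j}\rceil\quad(j\in J).
\]
Since $\sum_{j\in J}(1/p_i-1/p_j)=(n-n_i)/p_i$, we have
\begin{equation}\label{scales}
r=\omega_0\lambda^{-1/p_i},\qquad rk_j\le2\omega_0\lambda^{-1/p_j},\qquad r^n\prod_{j\in J}k_j\ge\lambda^{-n\tau-n_i/p_i}=\frac{\omega_0}\lambda .
\end{equation}

Let $\Pi=\prod_{j\in J}[0,rk_j]$, regarded as a subset of the span of $\{e_j\}_{j\in J}$; it is a single point if $J=\emptyset$. Let $f_0$ and $f_1$ be the interpolants on $\Pi$ of $W$ and $W(\cdot+re_i)$. Write $\cE(W)=Y\omega_0$. By \eqref{scales},
\[
\fint_\Pi(|\partial_jf_l|-N)_+^{p_j}\le CY\lambda\qquad(j\in J,\ l=0,1),
\]
and some lattice point $y\in\Pi$ satisfies $(|D_iW(y)|-N)_+^{p_i}\le Y\lambda$. Lemma~\ref{lem:morrey} and \eqref{scales} now give
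\[
\omega\le\osc_\Pi f_0+\osc_\Pi f_1+r|D_iW(y)|\le C\omega_0\sum_{j\in J\cup\{i\}}\big(N\lambda^{-1/p_j}+Y^{1/p_j}\big).
\]
The terms $N\lambda^{-1/p_j}$ tend to zero with $r$. Hence \eqref{absorb} applies with $X=\omega/\omega_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:approx}]
We verify the hypothesis of Lemma~\ref{lem:red} with $b=\beta$.

\emph{Step 1: sampling.} Let $E=[-r,r]^n$ with $r$ small. Put $R=(L+4)\sqrt n\,r$ and $B_z=B(z,R)$ for $z\in r\mathbb{Z}^n$. These balls have bounded overlap. The numbers $C_1=|B_z|/|E|$ and $A=\max\{2C_1,R/r\}$ do not depend on $r$. Fix an $A$-normalized $u$ and set
\[
g=M(\cdot,A\nabla u)\in L^1(\rn),\qquad g_z=\fint_{B_z}g\,dx .
\]
By \eqref{lower}, $\partial_ju\in L^{p_j}$ for every $j$.

Let $U$ be the restriction of $w$ to the lattice. The \emph{slope} of the edge $[z,z+re_i]$ is $t=|D_iU(z)|$, and its \emph{interval} is the closed interval with ends $U(z)$ and $U(z+re_i)$. By \eqref{wdiff},
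\begin{equation}\label{slope}
t\le C_1\fint_{B_z}|\partial_iu|\,dx,\qquad t\le r^{\gamma-1}/A\le R^{\gamma-1}.
\end{equation}
If $t>0$, then $B_z$ meets $\Omega$. Convexity gives $M_i(x,s)\ge(s/t-1)(M_i)^-_{B_z}(t)$ for almost every $x\in B_z\cap\Omega$ and all $s\ge0$. Take $s=A|\partial_iu(x)|$, whose average over $B_z$ is at least $2t$. Since $\partial_iu=0$ outside $\Omega$, we obtain
\begin{equation}\label{jensen}
(M_i)^-_{B_z}(t)\le g_z .
\end{equation}

\emph{Step 2: the values to be deleted.} An edge $[z,z+re_i]$ with slope $t>0$ is \emph{bad of the first kind} if $t>R^{\gamma_i-1}$. It is \emph{bad of the second kind} if $(M_i)^-_{B_z}(t)>R^{1-n}t$. Let $S_1$ and $S_2$ be the unions of the intervals of the bad edges of each kind. These are finite unions. We claim that $|S_1|+|S_2|\to0$ as $r\to0$.

For an edge of the first kind, \eqref{slope} forces $\gamma_i>0$, and its interval has length at least $r^{\gamma_i}/A$. By Vitali's covering lemma, choose disjoint intervals $I_1,I_2,\dots$ of such edges with $\sum_l|I_l|\ge|S_1|/3$. Let $W_l=A\,\pi_l\circ U$, where $\pi_l$ is the nearest point projection onto $I_l$. Lemma~\ref{lem:jump} yields $|I_l|\le C\cE(W_l)$.

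Since the intervals are disjoint, $\sum_l|D_jW_l|\le A|D_jU|$. The function $s\mapsto(s-N)_+^{p_j}$ is convex and vanishes at $0$, so it is superadditive. Together with \eqref{slope} and Jensen's inequality, this gives
\[
|S_1|\le C\sum_l\cE(W_l)\le C\,\cE(AU)\le C\sum_j\int_{\rn}\big(AC_1|\partial_ju|-N\big)_+^{p_j}\,dx\longrightarrow0 .
\]

For an edge of the second kind and small $r$, \eqref{lin} forces $t>1$. By \eqref{jensen}, $g_z>R^{1-n}t>R^{1-n}$. The length of its interval is therefore
\[
rt\le R^ng_z\le C\int_{B_z}\big(g-\tfrac12R^{1-n}\big)_+\,dx .
\]
Summing and using $n\ge2$, we get $|S_2|\le C\int(g-\frac12R^{1-n})_+\,dx\to0$.

\emph{Step 3: flattening and interpolation.} Let $S=S_1\cup S_2$, let $V=\eta_S\circ U$, and let $v$ be the multilinear interpolant of $V$. By Lemma~\ref{lem:w}, $v$ is Lipschitz and compactly supported in $\Omega$. Furthermore,
\[
|v-w|(x)\le|S|+Cr\fint_{B(x,2R)}|\nabla u| ,
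\]
so $v\to u$ in $L^1(\Omega)$ as $r\to0$.

We have $|D_iV|\le|D_iU|$ on all edges, and $D_iV=0$ on the bad ones. Hence, on each lattice cube, either $\partial_iv=0$, or $|\partial_iv|$ is bounded by the slope $t>0$ of an edge $[z,z+re_i]$ of that cube which is not bad. In the latter case the cube lies in $B_z$, and by \eqref{slope}
\[
t\le R^{\max\{\gamma,\gamma_i\}-1},\qquad (M_i)^-_{B_z}(t)\le R^{1-n}t .
\]
Thus \eqref{balance} and \eqref{jensen} give $M_i(x,\beta|\partial_iv(x)|)\le g_z+1$ almost everywhere on the cube. Consequently
\[
M(x,\beta\nabla v(x))\le n+C\fint_{B(x,2R)}g\qquad\text{for almost every }x\in\Omega .
\]
The right-hand side converges in $L^1(\Omega)$ as $r\to0$. It is therefore uniformly integrable along any sequence $r_k\to0$.
\end{proof}

\subsection{Proof of the absence of the Lavrentiev phenomenon}

\begin{proof}[Proof of Theorem~\ref{theo:lav}]
Let $\vp\in X_\gamma$, and take $\vp_k$ from Theorem~\ref{theo:approx}, with modular parameter $\lambda$. By \eqref{sandwich}, convexity and $\Delta_2$, there is $h\in L^1(\Omega)$ such that
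\[
0\le F(x,u_0+\vp_k,\nabla u_0+\nabla\vp_k)\le CM(x,\nabla u_0+\nabla\vp)+CM\big(x,(\nabla\vp_k-\nabla\vp)/\lambda\big)+h(x).
\]
The integrands are thus uniformly integrable, and they converge in measure. Vitali's theorem gives $\cF[u_0+\vp_k]\to\cF[u_0+\vp]$. Since $C_c^\infty(\Omega)\subset X_\gamma$, this proves \eqref{nogap}.
\end{proof}

\subsection{Proof of the optimality}\label{ssec:opt}

In this subsection $\Omega=(-2,2)^n$ and $x=(x_1,x')$. For $\delta\in(0,1)$, the symmetric self-similar Cantor set $K\subset[0,1]$ of dimension $\delta$ carries a probability measure $\nu$ such that
\[
\nu([t-r,t+r])\le Cr^\delta,\qquad|\{\dist(\cdot,K)\le r\}|\le Cr^{1-\delta}\qquad(0<r\le1).
\]
For $\delta=0$ we take $K=\{0\}$.

Fix $P\ge1$ and $\tau\ge0$. Put $\sigma_1=\tau+1/P$ and $\sigma_j=\tau+1/p_j$ for $j\ge2$. Assume that $\theta>1$ satisfies
\begin{equation}\label{m}
m:=1-\frac1{\theta P}<\Sigma:=\sigma_2+\dots+\sigma_n .
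\end{equation}
Let $K_1$ have dimension $\tau/\sigma_1$, and let $K_2,\dots,K_n$ have dimension $1-m/\Sigma$. Denote their measures by $\nu_j$, and let $d_j=\min\{1,\dist(\cdot,K_j)\}$. Define
\[
\rho_1(x_1)=d_1(x_1)^{1/\sigma_1},\qquad\rho(x')=\max_{j\ge2}d_j(x_j)^{1/\sigma_j}.
\]
In $(-2,2)$ and $(-2,2)^{n-1}$, respectively, we have
\begin{equation}\label{meas}
|\{\rho_1\le s\}|\le Cs^{1/P},\qquad|\{\rho\le s\}|\le Cs^m .
\end{equation}
In particular, $\rho_1^{-c}$ is integrable for $c<1/P$, and $\rho^{-c}$ is integrable for $c<m$.

\begin{lem}\label{lem:curves}
Let $q>p_1$, and let $a\ge0$ be a bounded measurable weight with the following properties.
\begin{enumerate}
\item[(a)] $a(x)\ge a_*(x_1)$ whenever $\rho(x')\le4^{-P-1}\rho_1(x_1)$, where $\int_{-2}^2\big(a_*\rho_1^{\theta^2m}\big)^{-1/(q-1)}dt<\infty$.
\item[(b)] There is a bounded function $u$, locally Lipschitz on $\rn\setminus\prod_jK_j$, such that $u=0$ for $x_1=-2$, $u=1$ for $x_1=2$, $\partial_ju\in L^{p_j}(\Omega)$ for all $j$, and $a\,\partial_1u=0$ almost everywhere.
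\end{enumerate}
Let $\chi\in C_c^\infty(\Omega)$ equal $1$ near $[0,1]^n$, and let $u_0=(1-\chi)u$. Then, for large $\Gamma$, the functional
\[
\cG[v]=\int_\Omega\Big(\sum_j|\partial_jv|^{p_j}+\Gamma a|\partial_1v|^q\Big)dx\qquad\text{satisfies}\qquad\cG[u]<\inf_{u_0+C_c^\infty(\Omega)}\cG .
\]
Moreover, $u_0$ is Lipschitz on $\Omega$, and $u-u_0$ belongs to the space $X_0$ associated with $\cG$.
\end{lem}

\begin{proof}
Almost every line parallel to an axis misses $\prod_jK_j$, so $u\in W^{1,1}(\Omega)$. The last sentence follows, since $u-u_0=\chi u$. The value $\cG[u]$ does not depend on $\Gamma$. Suppose that $v\in u_0+C_c^\infty(\Omega)$ and $\cG[v]\le\Theta:=\cG[u]+1$.

Let $0<\ve\le4^{-P-1}$ and $\ell(t)=\ve\rho_1(t)^{\theta^2}$. Choose independent random variables $y_j$ with law $\nu_j$ and $z_j$ uniform on $[-1,1]$, for $j\ge2$. Consider the curve
\[
t\longmapsto\big(t,\ y_2+z_2\ell(t)^{\sigma_2},\ \dots,\ y_n+z_n\ell(t)^{\sigma_n}\big),\qquad -2\le t\le2 .
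\]
Along it $\rho\le\ell\le\ve\rho_1$, so $a\ge a_*$ there. The function $\ell^{\sigma_j}$ is continuous, vanishes on $K_1$, and is locally Lipschitz off $K_1$, with
\[
|(\ell^{\sigma_j})'|\le C\ell^{\sigma_j}\rho_1^{-\sigma_1}\le C\rho_1^{1/p_j-1/P}\in L^1(-2,2).
\]
Hence the curve is absolutely continuous.

For $t\notin K_1$, its position $x'$ has a probability density
\[
f(t,x')\le C\prod_{j\ge2}\ell(t)^{-\sigma_jm/\Sigma}=C\ell(t)^{-m}.
\]
So $v$ is differentiable at almost every point of almost every curve. Along each curve $v$ passes from $0$ to $1$. Taking expectations and applying H\"older's inequality, with $\int f\,dx'=1$, we get
\begin{align*}
1&\le\int_\Omega f|\partial_1v|\,dx+C\sum_{j\ge2}\int_\Omega f\,\ell^{\sigma_j}\rho_1^{-\sigma_1}|\partial_jv|\,dx\\
&\le C\Big(\frac\Theta\Gamma\Big)^{1/q}\big\|(a_*\ell^m)^{-1/q}\big\|_{L^{q'}(-2,2)}+C\sum_{j\ge2}\Theta^{1/p_j}\big\|\ell^{c_j}\rho_1^{-\sigma_1}\big\|_{L^{p_j'}(-2,2)} .
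\end{align*}
Here $C$ is independent of $\ve$ and $\Gamma$, and $c_j=\sigma_j-m/p_j=\tau+1/(\theta Pp_j)>0$. We have
\[
\theta^2c_j-\sigma_1\ge\frac\theta{Pp_j}-\frac1P>-\frac1{Pp_j'} .
\]
By \eqref{meas}, the $j$-th norm in the sum is at most $C\ve^{c_j}$; this includes the case $p_j=1$. Fix $\ve$ so small that the sum contributes less than $1/2$. The first norm is finite by (a), so a large $\Gamma$ gives a contradiction.
\end{proof}

If $a\in\cZ^\alpha$ with $\alpha\le1$, then $\inf_y(a(y)+|x-y|^\alpha)$ is $\alpha$-H\"older continuous and comparable to $a$. It therefore satisfies (a) and (b) whenever $a$ does.

\begin{prop}\label{prop:gap}
Let $\tau>\tau(\vec p)$, $\sigma_j=\tau+1/p_j$, $\kappa>0$ and $q>p_1(1+\kappa)$. The hypotheses of Lemma~\ref{lem:curves} hold for a continuous weight $a$ with
\begin{equation}\label{areg}
a(x)\le C\Big(a(y)+\sum_j|x_j-y_j|^{\kappa/\sigma_j}\Big).
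\end{equation}
If $p_1=\min_jp_j$, then moreover $u\in C^{0,\tau/\sigma_1}(\Omega)$.
\end{prop}

\begin{proof}
Take $P=p_1$. As $\theta\to1$ we have $m\to1-1/p_1$, and $1-1/p_1<\Sigma$ because $\tau>\tau(\vec p)$. So we can choose $\theta>1$ such that \eqref{m} holds and $\kappa+\theta^2m<(q-1)/p_1$. With $\sigma=\min_j\sigma_j$, let
\[
a=(\rho_1^{\sigma}-\rho^{\sigma})_+^{\kappa/\sigma}.
\]
The function $d_j^{\sigma/\sigma_j}$ is H\"older continuous with exponent $\sigma/\sigma_j\le1$, which gives \eqref{areg}. Property (a) holds with $a_*=c\rho_1^\kappa$, by \eqref{meas} and the choice of $\theta$.

Let $G(t)=\nu_1((-\infty,t])$ and $h=\rho^{\sigma_1}$, and define
\[
u(x)=\frac12\int_{-1}^1G\big(x_1+s\,h(x')\big)\,ds .
\]
This function has the required values for $x_1=\pm2$. It is locally constant on $\{\rho_1>\rho\}=\{a>0\}$ and locally Lipschitz on $\{\rho>0\}$. Its derivatives with respect to $x_1$ and $h$ are bounded by
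\[
\frac{\nu_1([x_1-h,x_1+h])}{2h}\le Ch^{\tau/\sigma_1-1}=C\rho^{-1/p_1}.
\]
Since $|\partial_jh|\le C\rho^{\sigma_1-\sigma_j}$ for $j\ge2$, we get $|\partial_ju|\le C\rho^{-1/p_j}$ for every $j$. By \eqref{meas} and the inequality $1-1/p_1<m$,
\[
\sum_j\int_\Omega|\partial_ju|^{p_j}\,dx\le C\int_{\Omega\cap\{\rho_1\le\rho\}}\rho^{-1}\,dx\le C\int_{(-2,2)^{n-1}}\rho^{1/p_1-1}\,dx'<\infty .
\]
This proves (b). If $p_1$ is minimal, then $h=\max_{j\ge2}d_j^{\sigma_1/\sigma_j}$ is Lipschitz, and $u$ inherits the H\"older exponent $\tau/\sigma_1$ of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:opt}]
Assume $i=1$ and put $\widetilde p_j=\max\{p_1,p_j\}$. Since $\sum_j1/\widetilde p_j=n_1/p_1$, we have $\gamma_1=\tau_1/(\tau_1+1/p_1)$ with $\tau_1=\tau(\widetilde p_1,\dots,\widetilde p_n)$. Choose $\tau>\tau_1$ such that $\sigma_1=\tau+1/p_1$ satisfies
\[
\max\{\gamma,\gamma_1\}<\tau/\sigma_1<\widehat\gamma .
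\]
Set $\kappa=\sigma_1$ and $q=p_1+1/(1-\widehat\gamma)$. Then $p_1\kappa=1/(1-\tau/\sigma_1)<q-p_1$. Proposition~\ref{prop:gap} thus applies to the exponents $\widetilde p_j$. It gives $a\in\cZ^1$ and $u-u_0\in X_\gamma$ such that \eqref{nogap} fails for
\[
M(x,\xi)=\sum_j|\xi_j|^{\widetilde p_j}+\Gamma a(x)|\xi_1|^q .
\]
This function satisfies \eqref{lower}. By \eqref{dp} in the Appendix, $M_1$ satisfies \eqref{balance} for $t\le r^{\widehat\gamma-1}$.
\end{proof}

\section{Results for functionals of more general growth}\label{sec:gen}

\noindent{\bf Full anisotropy.} We now drop the orthotropic structure and allow convex cells other than balls. For a convex body $E$ symmetric about the origin, put $\|\xi\|_E=\max_{h\in E}\xi\cdot h$. If $D$ is a translate of $E$ meeting $\Omega$, let $\uM_D$ be the greatest convex minorant of $M_D^-$, and let
\[
\omega_D:=\sup\big\{\|\zeta\|_E:\ |D|\,\uM_D(\zeta)\le\|\zeta\|_E\big\}\in[0,\infty].
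\]
Let $\gamma_*$ denote the exponent $\gamma_i$ of a direction with minimal $p_i$. Thus $\gamma_*=\tau(\vec p)/(\tau(\vec p)+1/\min_jp_j)$.

\begin{description}
\item[General condition $\Bgen$.] The function $M$ satisfies \eqref{lower}. There are $\beta\in(0,1]$ and symmetric convex bodies $E_k$ with $\delta_k=\diam E_k\to0$ such that, for every translate $D$ of $E_k$ meeting $\Omega$,
\[
M_D^+(\beta\xi)\le\uM_D(\xi)+1\qquad\text{whenever}\qquad\max\big\{\|\xi\|_{E_k},\,|D|\,\uM_D(\xi)\big\}\le\min\big\{\delta_k^{\bar\gamma},\,\omega_D\big\}.
\]
Here either the $E_k$ are balls and $\bar\gamma=\max\{\gamma,\gamma_*\}$, or $\Omega$ is convex and $\bar\gamma=\gamma$.
\end{description}

From its general condition, \cite{BCM} derives the inequality $M_B^+(\xi)\le\uM_B(C\xi)+1$ for $|\xi|\le cr^{\gamma-1}$. That inequality implies $\Bgen$ with $\vec p=(1,\dots,1)$. For balls the exponent $\bar\gamma$ cannot be increased, as the example of Theorem~\ref{theo:opt} with minimal $p_i$ shows.

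\begin{theo}\label{theo:gen}
Theorems~\ref{theo:lav} and~\ref{theo:approx} remain true with $\Bgen$ in place of $\Bort$.
\end{theo}

\begin{proof}
It suffices to verify the hypothesis of Lemma~\ref{lem:red}. Let $A_0=L+3$, $E=E_k/A_0$ and $A=nA_0$. Fix an $A$-normalized $u$, and let $g=M(\cdot,\nabla u)$ and $w$ be as in \eqref{w}. For $h\in E$ and $0<s<1$ we have $|(sh+E)\setminus E|\le((1+s)^n-1)|E|$. Letting $s\to0$ gives $\|\nabla u_E(y)\|_E\le n\osc_{y+2E}u$.

Take a maximal family of disjoint sets $z+E/2$. Then the cells $z+E$ cover $\rn$, and the sets $D_z=z+E_k$ have bounded overlap. For $D_z$ meeting $\Omega$, put
\[
\mathcal K_z=\{\nabla u_E(y):y\in z+(L+1)E\},\qquad o_z=\max_{\mathcal K_z}\|\cdot\|_{E_k},\qquad\lambda_z=\max_{\mathcal K_z}\uM_{D_z}.
\]
By Lemma~\ref{lem:w}, $\nabla w\in\mathcal K_z$ almost everywhere on $z+E$. Using also Jensen's inequality, we get
\begin{equation}\label{cell}
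\osc_{z+E}w\le o_z\le A\osc_{D_z}u\le\delta_k^\gamma,\qquad\lambda_z\le A_0^n\fint_{D_z}g\,dx .
\end{equation}
Call $z$ \emph{bad} if $|D_z|\lambda_z>o_z$ or $o_z>\delta_k^{\bar\gamma}$. Let $S$ be the union of the intervals $w(z+E)$ over the bad $z$, and let $v_k=\eta_S\circ w$.

If $z$ is not bad, a maximizer of $\|\cdot\|_{E_k}$ on $\mathcal K_z$ is admissible in the definition of $\omega_{D_z}$, so $o_z\le\omega_{D_z}$. The balance inequality therefore holds for every $\xi\in\mathcal K_z$. On the bad cells $v_k$ is constant, and $\nabla v_k\in\{0,\nabla w\}$ almost everywhere. Hence
\[
M(x,\beta\nabla v_k)\le1+C\fint_{x+2E_k}g ,
\]
which is uniformly integrable. As $v_k$ has compact support in $\Omega$ and $|v_k-w|\le|S|$, it remains to prove that $|S|\to0$.

Suppose first that $|D_z|\lambda_z>o_z$, and let $\xi\ne0$ maximize $\uM_{D_z}$ on $\mathcal K_z$. Since $|D_z|\le2\delta_k^{n-1}\|\xi\|_{E_k}/|\xi|$, we get $\uM_{D_z}(\xi)>\frac12\delta_k^{1-n}|\xi|$. For large $k$, \eqref{lin} forces $|\xi|>1$. By \eqref{cell}, $\fint_{D_z}g\ge2N_k$, where $N_k=\frac14A_0^{-n}\delta_k^{1-n}\to\infty$. Thus
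\[
|w(z+E)|\le|D_z|\lambda_z\le C\int_{D_z}(g-N_k)_+\,dx ,
\]
and the sum over these $z$ tends to zero.

Suppose next that $o_z>\delta_k^{\bar\gamma}$. By \eqref{cell}, this happens only if $\bar\gamma=\gamma_*>0$, so that $\tau=\tau(\vec p)>0$ and $\sum_j1/p_j<1$. Define $\lambda$ by $\omega_0:=\delta_k^{\gamma_*}=\lambda^{-\tau}$, and put $N=\log\lambda$. Tile $\rn$ by boxes $\Pi$ with sides $\omega_0\lambda^{-1/p_j}\ge\delta_k$; their volume is $\omega_0/\lambda$. If $z\in\Pi$, then $D_z$ lies in the concentric box $3\Pi$. So $w(z+E)\subset u(3\Pi)$ and $\osc_{3\Pi}u>\omega_0/A$. Apply Lemma~\ref{lem:morrey} on $3\Pi$, and then \eqref{absorb} with $X=A\osc_{3\Pi}u/\omega_0$. For large $k$ this gives
\[
|u(3\Pi)|\le C\sum_j\int_{3\Pi}(|\partial_ju|-N)_+^{p_j}\,dx .
\]
The sum over these boxes also tends to zero.
\end{proof}

\begin{rem}\rm
For vector-valued maps and $M(x,\xi^1,\dots,\xi^d)=\sum_lM^l(x,\xi^l)$, the density results apply to each component separately, with its own exponents. The vectorial theorems of \cite{BCM} are therefore improved in the same way.
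\end{rem}

\section{The double phase functional with two exponents}\label{sec:two}

We prove Theorem~\ref{theo:two}. Write $Q=q-\alpha$, and call the direction $e_1$ \emph{vertical}.

\begin{proof}[Proof of the sufficiency]
Here $n_1=1+(n-1)\min\{1,p_1/p_2\}$. So Corollary~\ref{coro:model}~(i) covers the case $Q\le p_1$ and the first two entries in \eqref{two}. It remains to treat the case
\begin{equation}\label{third}
Q>p_1,\qquad\frac{p_2}{Q'}\le\frac{\alpha(p_1-1)}{q-p_1}.
\end{equation}
These inequalities imply $p_2<(p_1-1)Q'<p_1$. We use Step~1 of the proof of Theorem~\ref{theo:approx} with $M=H$ and $\gamma=0$, and put
\[
\Lambda=r^{-\alpha/(q-p_1)},\qquad T=r\lceil r^{p_2/Q-1}\rceil .
\]
Then $r\le r^{p_2/Q}\le T\le2r^{p_2/Q}$.

Call a vertical edge $[z,z+re_1]$ \emph{bad} if its slope exceeds $\Lambda$ and $\operatorname*{ess\,inf}_{B_z\cap\Omega}a\le r^\alpha$. If a vertical edge of slope $t$ is not bad, then $a\in\cZ^\alpha$ and \eqref{jensen} give $t^{p_1}+a(x)t^q\le Cg_z$ on $B_z\cap\Omega$. For $j\ge2$, \eqref{jensen} gives $|D_jU(z)|^{p_2}\le g_z$.

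On each vertical lattice line consider the \emph{runs}, that is, the lattice segments at whose ends $U$ vanishes and at whose other nodes $U>0$. Cut every run of length at least $T$ into lattice segments of length between $T$ and $2T$. Keep every shorter run as a single segment.

For a segment $\mathcal I$, let $S$ be the union of the intervals of its bad edges, and let $\omega=|S|$. On $\mathcal I$, define $V$ as $\eta_S\circ U$ plus the affine function that restores the values of $U$ at both ends. This affine function takes values in $[0,\omega]$, and it is zero on a short run. Put $V=0$ outside the runs. Then $V$ vanishes wherever $U$ does, and on $\mathcal I$ we have
\[
|V-U|\le\omega\le\min\Big\{1,\ r\sum_{\text{bad edges of }\mathcal I}|D_1U|\Big\},\qquad|D_1V|\le|D_1U|\,\mathbf 1_{\text{not bad}}+\frac\omega T .
\]

Let $v$ be the interpolant of $V$. It is compactly supported in $\Omega$. It converges to $u$ in $L^1$, because $\sum_{\mathcal I}\omega Tr^{n-1}\le CT\|\nabla u\|_{L^1}$. By the preceding bounds,
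\[
H(x,\nabla v)\le C\fint_{B(x,2R)}g+C\sum_{\mathcal I}\mathbf 1_{\mathcal I^*}(x)\Big(\Big(\frac\omega T\Big)^{p_1}+a(x)\Big(\frac\omega T\Big)^q+\Big(\frac\omega r\Big)^{p_2}\Big),
\]
where $\mathcal I^*$ is the union of the lattice cubes meeting $\mathcal I$.

If $\omega>0$, then $\mathcal I$ contains a bad edge, so $a\le CT^\alpha$ on $\mathcal I^*\cap\Omega$. Also $|\mathcal I^*|\le CTr^{n-1}$ and $\omega\le1$. By \eqref{third}, the integral of the term corresponding to $\mathcal I$ is at most
\[
C\omega r^{n-1}\big(T^{1-Q}+Tr^{-p_2}\big)\le C\omega r^{n-1}r^{-p_2/Q'}\le C\omega r^{n-1}\Lambda^{p_1-1}\le Cr^n\sum_{\text{bad edges of }\mathcal I}|D_1U|^{p_1}.
\]
By \eqref{slope}, the sum over all segments is at most $C\int(C_1|\partial_1u|-\Lambda/2)_+^{p_1}\,dx$, which tends to zero. Hence $H(\cdot,\nabla v)$ is uniformly integrable along $r_k\to0$. Lemma~\ref{lem:red} and the proof of Theorem~\ref{theo:lav} complete the argument.
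\end{proof}

\begin{proof}[Proof of the necessity]
Suppose that $Q>p_1$ and that \eqref{two} fails. We first apply Corollary~\ref{coro:model}~(ii). If $p_2\ge p_1$, the number $p_1\max_j\sigma_j$ there is the larger of $1$ and the second entry in \eqref{two}. If $p_2<p_1$ and $1/p_1+(n-1)/p_2\le1$, it equals the first entry. In both cases the gap occurs.

In the remaining case $p_1>1$ and $p_2/(n-1)<p_1'$. Since \eqref{two} fails, we can choose $P$ such that
\begin{equation}\label{P}
\max\Big\{\frac{p_2}{n-1},\,Q'\Big\}<P'<\min\Big\{p_1',\ \frac{p_2(q-p_1)}{\alpha(p_1-1)}\Big\}.
\end{equation}
In particular $p_1<P<Q$. We use the setting of Section~\ref{ssec:opt} with this $P$ and with $\tau=0$. Thus
\[
K_1=\{0\},\qquad\rho_1=\min\{1,|x_1|\}^P,\qquad\rho=\big(\max_{j\ge2}d_j\big)^{p_2}.
\]
By \eqref{P}, condition \eqref{m} holds for $\theta$ close to $1$. Note also that $m>1/P'$.

We build a staircase with thin steps. For $k\ge0$ let
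\[
t_k=2^{-k/P},\qquad r_k=2^{-k/p_2},\qquad h_k=2^{-k/(P'(p_1-1))}\le t_k,\qquad I_k=[t_k,t_k+h_k].
\]
The functions $\psi_k=\big(1-|\log_2(1/\rho)-k|\big)_+$ form a partition of unity on $\{\rho>0\}$. They satisfy $\supp\psi_k\subset\{2^{-k-1}\le\rho\le2^{-k+1}\}$ and $|\nabla\psi_k|\le C/r_k$. Set
\[
u(x)=\sum_{k\ge0}\psi_k(x')\min\Big\{1,\frac{(x_1-t_k)_+}{h_k}\Big\},\qquad a=\dist(\cdot,Z)^\alpha,\qquad Z=\bigcup_kI_k\times\supp\psi_k .
\]
Then $a\in\cZ^\alpha$ and $a\,\partial_1u=0$. For $x'\in\supp\psi_k$ we have $u=0$ if $x_1\le0$, and $u=1$ if $x_1\ge\min\{2,Ct_k\}$. So $u$ extends to a locally Lipschitz function off $\prod_jK_j$. By \eqref{meas},
\[
\int_\Omega\Big(|\partial_1u|^{p_1}+\sum_{j\ge2}|\partial_ju|^{p_2}\Big)dx\le C\sum_k2^{-km}\big(h_k^{1-p_1}+t_kr_k^{-p_2}\big)\le C\sum_k2^{-k(m-1/P')}<\infty .
\]
This is property (b) of Lemma~\ref{lem:curves}.

To check (a), let $x=(t,x')$ satisfy $\rho(x')\le4^{-P-1}\rho_1(t)$. If $t\notin[t_k/2,4t_k]$, then $\dist(t,I_k)\ge|t|/2$. If $t\in[t_k/2,4t_k]$, then $\rho(x')\le2^{-k-2}$, so $\dist(x',\supp\psi_k)\ge cr_k$. We may therefore take
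\[
a_*(t)=c\,\min\Big\{|t|,\ \min_{k:\ t\in[t_k/2,4t_k]}\big(r_k+\dist(t,I_k)\big)\Big\}^\alpha .
\]
Put $b=\alpha/(q-1)<1$ and $\mu=\theta^2m/(q-1)$. The integral in (a) is at most
\[
C\sum_k2^{k\mu}\big(t_k^{1-b}+h_kr_k^{-b}\big).
\]
This series converges if
\[
\mu<\frac{1-b}P\qquad\text{and}\qquad\mu<\frac1{P'(p_1-1)}-\frac b{p_2}.
\]
As $\theta\to1$ we have $\mu\to1/(P'(q-1))$. At this limit value the first inequality reads $P<Q$, and the second reads $P'<p_2(q-p_1)/(\alpha(p_1-1))$. Both hold by \eqref{P}. So (a) is satisfied for $\theta$ close to $1$, and Lemma~\ref{lem:curves} gives the gap.
\end{proof}

\section*{Appendix}

Here we prove Corollary~\ref{coro:model}. Let $M_i(x,t)=t^p+a(x)t^q$ with $a\in\cZ^\alpha$, and let $(q-p)(1-\widehat\gamma)\le\alpha$. For a ball $B$ of radius $r\le1$ and $t\le r^{\widehat\gamma-1}$ we have $r^\alpha t^{q-p}\le1$. Therefore
\begin{equation}\label{dp}
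(M_i)_B^+(t)\le t^p+C(a_B^-+r^\alpha)t^q\le C\,(M_i)_B^-(t).
\end{equation}
By convexity, \eqref{balance} holds for these $t$ with $\beta=1/C$.

\medskip\noindent{\bf Part (i).} By \eqref{gammai}, $1/(1-\gamma_i)=1+(p_i-n_i)_+/(n-1)$. So \eqref{range} and \eqref{dp} give $\Bort$ with $\gamma=0$, and Theorem~\ref{theo:lav} applies.

\medskip\noindent{\bf Part (ii).} Let $i=1$ and $a_j=0$ for $j\ge2$. Apply Proposition~\ref{prop:gap} with $\tau$ slightly larger than $\tau(\vec p)$ and $\kappa=\alpha_1(\tau+1/\min_jp_j)$. Then \eqref{areg} gives $a_1\in\cZ^{\alpha_1}$.

If $p_i$ is minimal, then $n_i=p_i\sum_j1/p_j$, so $p_i\max_j\sigma_j=1+(p_i-n_i)_+/(n-1)$. If $n=2$, $p_1\le p_2$ and $1/p_1+1/p_2\le1$, then both bounds for $i=2$ equal $p_2+\alpha_2(p_2-1)$.

\medskip\noindent{\bf Part (iii).} Suppose that $q_i\le p_i(1+\kappa_i)$ for all $i$. We check $\Bgen$ with $\gamma=0$ and $E_k=\prod_j[-k^{-\sigma_j},k^{-\sigma_j}]$. Write $\tau=\tau(\vec p)$. By convexity,
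\[
\underline H_D(\xi)\ge\sum_i\big(|\xi_i|^{p_i}+(a_i)_D^-|\xi_i|^{q_i}\big).
\]

Assume for a moment that $\tau>0$, so that $|D|=2^nk^{-\tau-1}$. If $\|\zeta\|_{E_k}=Xk^{-\tau}$ with $X\ge n$, then $|\zeta_j|\ge(X/n)k^{1/p_j}$ for some $j$. Hence $|D|\,\underline H_D(\zeta)\ge2^nk^{-\tau}X/n>\|\zeta\|_{E_k}$, which shows that $\omega_D\le nk^{-\tau}$.

Whether or not $\tau=0$, the balance is thus required only when $\|\xi\|_{E_k}\le nk^{-\tau}$. In that case $|\xi_i|\le nk^{1/p_i}$ for all $i$, and so $k^{-\kappa_i}|\xi_i|^{q_i-p_i}\le C$. Since $(a_i)_D^+\le C((a_i)_D^-+k^{-\kappa_i})$, we obtain $H_D^+(\xi)\le C\underline H_D(\xi)$. Theorem~\ref{theo:gen} applies.

Conversely, suppose that $q_1>p_1(1+\kappa_1)$. Choose $\kappa>\kappa_1$ with $q_1>p_1(1+\kappa)$. Then choose $\widetilde\tau>\tau$ so close to $\tau$ that $\kappa/(\widetilde\tau+1/p_j)\ge\kappa_1/\sigma_j$ for all $j$. Proposition~\ref{prop:gap} gives an admissible weight $a_1$ for which the gap occurs, with the other weights equal to zero.\qed

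\end{document}
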